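\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\phi}{\varphi}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ncal}{\mathcal{N}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{mainprop}{{\sc Proposition}}
\newtheorem{mainlem}{{\sc Lemma}}

\title[An elementary lower bound for nodal sets]
{An elementary proof of a lower bound on the Hausdorff measure of nodal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that the nodal set of a Laplace
eigenfunction of eigenvalue $\lambda^2$ on a closed smooth $n$-manifold has
measure at least $c\lambda^{\frac{3-n}{2}}$. This contains the
Sogge--Zelditch bound $c\lambda^{\frac74-\frac{3n}4}$. The argument rests on
one differential inequality in geodesic polar coordinates. It needs no
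parametrix, Fourier analysis, unique continuation or regularity theory for
nodal sets.
\end{abstract}

\maketitle

Throughout, $(M,g)$ is a closed $C^\infty$ Riemannian manifold of dimension
$n$, and $\phi\not\equiv0$ is a real solution of
$$\Delta\phi=-\lambda^2\phi,\qquad \lambda>0,$$
with nodal set $\ncal_\phi=\{\phi=0\}$. We write $\hcal^{n-1}$ for
$(n-1)$-dimensional Hausdorff measure. The letters $c,C$ stand for positive
constants determined by $(M,g)$. Our aim is an elementary proof of

\begin{maintheo}\label{LB}
There are constants $c,c'>0$, depending only on $(M,g)$, such that
$$\hcal^{n-1}(\ncal_\phi)\ \ge\ c\,\lambda^{\frac{3-n}{2}}\ \ge\
c'\,\lambda^{\frac74-\frac{3n}4}.$$
\end{maintheo}

The second inequality holds because the exponents differ by $\frac{n-1}4$ and
the positive eigenvalues are bounded away from zero. We use the latter fact,
$\lambda\ge c$, without further comment. On a circle of length $\ell$ there
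are $\ell\lambda/\pi$ zeros, so we assume from now on that $n\ge2$.

The theorem itself is known. Sogge and Zelditch \cite{SZ} obtained the
exponent $\frac74-\frac{3n}4$, and Colding and Minicozzi \cite{CM}
independently obtained $\frac{3-n}2$. Other proofs of the latter bound are due
to Hezari and Sogge \cite{HS}, Sogge and Zelditch \cite{SZ2}, and
Steinerberger \cite{St}; the shortest is that of \cite{SZ2}. All of these
depend on the oscillatory integral representation of a smoothed spectral
projector \cite[Lemma 5.1.3]{So}, or on Sogge's $L^p$ estimates, and so on a
parametrix construction and stationary phase. Mangoubi \cite{M} used the
Donnelly--Fefferman growth estimates instead, but his exponent $3-n-\frac1n$
reaches that of \cite{SZ} only for $n\le4$. The optimal lower bound
$c\lambda$, conjectured by Yau, is due to Br\"uning \cite{B} and Yau for
surfaces and to Donnelly and Fefferman \cite{DF} for analytic metrics. Logunov
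\cite{L} proved it in general, by a much longer multiscale argument.

Following \cite{SZ2}, we deduce Theorem \ref{LB} from three inequalities, each
of which is proved below.

\begin{mainprop}\label{NODAL}
$\lambda^2\|\phi\|_{L^1}\le C\,\|\nabla\phi\|_{L^\infty}\,
\hcal^{n-1}(\ncal_\phi)$.
\end{mainprop}

\begin{mainlem}\label{GRAD}
$\|\nabla\phi\|_{L^\infty}\le C\lambda\,\|\phi\|_{L^\infty}$.
\end{mainlem}

\begin{mainprop}\label{SUP}
$\|\phi\|_{L^\infty}\le C\lambda^{\frac{n-1}2}\,\|\phi\|_{L^1}$.
\end{mainprop}

Together they give
$\lambda^2\|\phi\|_{L^1}\le
C\lambda^{\frac{n+1}2}\|\phi\|_{L^1}\hcal^{n-1}(\ncal_\phi)$,
and cancelling $\|\phi\|_{L^1}$ proves Theorem \ref{LB}.

\subsection*{Relation to earlier arguments}
Both propositions go back to \cite{SZ}; the simplification is in their proofs.
Proposition \ref{NODAL} follows there from an exact identity, modelled on one
of Dong \cite{D}, whose proof uses a bound on the singular set of $\ncal_\phi$
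and the Gauss--Green theorem for rough domains. For the inequality, the
definition of Hausdorff measure is enough. The cutoff we use is familiar from
the theory of removable singularities \cite{HP}. Lemma \ref{GRAD} and its
proof by Bernstein's method are standard.

The real difficulty is Proposition \ref{SUP}, which is where \cite{SZ,SZ2}
call on the wave parametrix. We replace the parametrix by the inequality
\eqref{KEY} for weighted averages of $\phi$ over geodesic spheres. Treating
the Helmholtz equation as an ordinary differential equation in the radius is
classical; see Kato \cite{K}. Spherical means of eigenfunctions are used at
the wavelength scale in \cite{CM}, and around a maximum point by Mart\'{\i}nez
\cite{Ma}. For sup norm bounds in terms of the $L^2$ norm by stationary
methods, see also \cite{Do,CT}. The step that we have not seen elsewhere is
the recursion \eqref{REC}, which treats all smooth weights at once and ends
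with the $L^1$ norm.

\section{Proofs of Proposition \ref{NODAL} and Lemma \ref{GRAD}}

\begin{proof}[Proof of Proposition \ref{NODAL}]
We may assume that $\hcal^{n-1}(\ncal_\phi)<\infty$. Let $\epsilon>0$ be
small. By the definition of Hausdorff measure, the compact set $\ncal_\phi$ is
covered by finitely many open balls $B(x_j,r_j)$ with $x_j\in\ncal_\phi$,
$r_j<\epsilon$ and $\sum r_j^{n-1}\le C(\hcal^{n-1}(\ncal_\phi)+\epsilon)$.
Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$, and put $\eta(x)=\prod_j\chi(d(x,x_j)/r_j)$. Then
$$\int_M|\nabla\eta|\,dV\le C\sum_j r_j^{-1}\Vol B(x_j,2r_j)
\le C\bigl(\hcal^{n-1}(\ncal_\phi)+\epsilon\bigr).$$
Since $\eta$ vanishes near $\ncal_\phi$, the function $\eta\sgn\phi$ is
smooth. Testing the eigenvalue equation against it gives
$$\lambda^2\int_M\eta\,|\phi|\,dV
=\int_M(\sgn\phi)\,\nabla\eta\cdot\nabla\phi\,dV
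\le C\|\nabla\phi\|_{L^\infty}\bigl(\hcal^{n-1}(\ncal_\phi)+\epsilon\bigr).$$
As $\epsilon\to0$ we have $\eta\to1$ at each point off $\ncal_\phi$, so the
left side tends to $\lambda^2\|\phi\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{GRAD}]
Choose $K\ge0$ with $\mathrm{Ric}\ge-Kg$. Put $\mu=2\lambda^2+K$ and
$Q=|\nabla\phi|^2+\mu\phi^2$. By Bochner's formula,
$$\tfrac12\Delta Q\ge-(\lambda^2+K)|\nabla\phi|^2
+\mu\bigl(|\nabla\phi|^2-\lambda^2\phi^2\bigr)
=\lambda^2\bigl(|\nabla\phi|^2-\mu\phi^2\bigr).$$
Hence $|\nabla\phi|^2\le\mu\phi^2$ at a maximum point of $Q$, and
$\max Q\le2\mu\|\phi\|_{L^\infty}^2\le C\lambda^2\|\phi\|_{L^\infty}^2$.
\end{proof}

\section{Proof of Proposition \ref{SUP}}

Put $m=\frac{n-1}2>0$, and normalize so that $\|\phi\|_{L^\infty}=\phi(p)=1$
for some $p\in M$. We must show that $\|\phi\|_{L^1}\ge c\lambda^{-m}$. By
Lemma \ref{GRAD} there is a constant $c_0\in(0,1)$ such that
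\begin{equation}\label{PEAK}
\phi(x)\ge\tfrac12\quad\text{whenever}\quad d(x,p)\le r_0:=c_0/\lambda.
\end{equation}
This settles any bounded range of $\lambda$, so we take $\lambda$ large. Fix
$\delta>0$ less than the injectivity radius of $M$ and set
$\rho=\lambda^{-1+\frac1n}$. Then $r_0<1/\lambda<\rho<\delta/2$. We shall
bound an average over the sphere of radius $\rho$ from below by working inside
that sphere, and from above by working outside it.

\subsection{A differential inequality}
Use geodesic polar coordinates $(r,\omega)$ about $p$, with
$\omega\in S=S^{n-1}$. By the Gauss lemma, $g=dr^2+r^2h_r$, where the metrics
$h_r$ on $S$ depend smoothly on $r\in[0,\delta]$ and $h_0$ is round. (In
normal coordinates, $h_r$ is the restriction of $g_{ij}(r\omega)$ to
$T_\omega S$.) Write the volume element of $h_r$ as $b^2d\omega$, so that
$b(r,\omega)$ is smooth and positive and $b(0,\cdot)=1$. Then
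$$dV=(r^mb)^2\,dr\,d\omega,\qquad
\Delta=\partial_r^2+2\,\frac{\partial_r(r^mb)}{r^mb}\,\partial_r
+\frac1{r^2}\,\Delta_{h_r}.$$
The substitution $v=r^mb\,\phi$ removes the first order term and gives
\begin{equation}\label{ODE}
\partial_r^2v+\lambda^2v=r^{-2}L_rv,
\end{equation}
where
$$L_ra=\Bigl(m(m-1)+\frac{2mr\,\partial_rb+r^2\partial_r^2b}{b}\Bigr)a
-b\,\Delta_{h_r}(a/b).$$
The real second order operator $L_r$ on $S$ is symmetric with respect to
$d\omega$, because $\Delta_{h_r}$ is symmetric with respect to $b^2d\omega$.
Its coefficients are smooth up to $r=0$, and $L_01=m(m-1)$. Hence, for
$0\le r\le\delta$,
\begin{equation}\label{L}
|L_r1-m(m-1)|\le Cr,\qquad
\|L_ra\|_{C^{2k}(S)}\le C_k\|a\|_{C^{2k+2}(S)}.
\end{equation}
These bounds, and those on $b$, are uniform in $p$, since $h_r$ depends
smoothly on $p$ and the orthonormal frame chosen there, and the frame bundle
is compact.

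For a real weight $a\in C^\infty(S)$, define
$$W(r,a)=e^{i\lambda r}\int_S\Bigl(v+\frac i\lambda\,\partial_rv\Bigr)a\,
d\omega .$$
The integral has real part $\int_Sva\,d\omega$, so
$|\int_Sva\,d\omega|\le|W(r,a)|$. Differentiation gives
$\partial_rW=\frac i\lambda e^{i\lambda r}
\int_S(\partial_r^2v+\lambda^2v)a\,d\omega$.
By \eqref{ODE} and the symmetry of $L_r$,
\begin{equation}\label{KEY}
|\partial_rW(r,a)|=\frac1{\lambda r^2}\Bigl|\int_Sv\,L_ra\,d\omega\Bigr|
\le\frac{|W(r,L_ra)|}{\lambda r^2}.
\end{equation}

\subsection{The region $r\le\rho$}
Take $a=1$. By \eqref{PEAK},
$$|W(r_0,1)|\ge\int_Sv(r_0,\omega)\,d\omega\ge c\lambda^{-m}.$$
Since $|v|\le Cr^m$, the equality in \eqref{KEY} and the first bound in
\eqref{L} give
$$|\partial_rW(r,1)|\le\frac C{\lambda r^2}\,|W(r,1)|+\frac C\lambda\,r^{m-1}.$$
Now $\int_{r_0}^\infty\frac{dr}{\lambda r^2}=\frac1{c_0}$, so Gronwall's
inequality, applied from $\rho$ down to $r_0$, yields
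$$c\lambda^{-m}\le|W(r_0,1)|\le C\,|W(\rho,1)|+C\lambda^{-1}\rho^m .$$
As $\frac mn<\frac12$, we have $\lambda^{-1}\rho^m\le\lambda^{-m-\frac12}$.
Thus, for large $\lambda$,
\begin{equation}\label{LOWER}
|W(\rho,1)|\ge c\lambda^{-m}.
\end{equation}

\subsection{The region $r\ge\rho$}
For $k=0,1,2,\dots$ put
$$A_k=\sup\bigl\{|W(r,a)|:\ \rho\le r\le\delta,\ a\in C^\infty(S;\R),\
\|a\|_{C^{2k}}\le1\bigr\}.$$
For $1/\lambda\le r\le\delta$, Lemma \ref{GRAD} gives
$|v|+\lambda^{-1}|\partial_rv|\le Cr^m$. Hence $A_0\le C$.

Let $\|a\|_{C^{2k+2}}\le1$. By \eqref{KEY} and the second bound in \eqref{L},
for all $r,s\in[\rho,\delta]$,
\begin{equation}\label{OSC}
|W(r,a)-W(s,a)|\le C_kA_k\int_\rho^\infty\frac{dt}{\lambda t^2}
=C_k\lambda^{-1/n}A_k .
\end{equation}
Fix $\beta\in C_c^\infty((\delta/2,\delta))$ with $\beta\ge0$ and
$\int\beta=1$. One integration by parts in $s$ gives
$$\Bigl|\int\beta(s)\,W(s,a)\,ds\Bigr|
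=\Bigl|\iint e^{i\lambda s}\Bigl(2\beta-\frac i\lambda\,\beta'\Bigr)va\,
d\omega\,ds\Bigr|\le C\|\phi\|_{L^1},$$
since $|v|\,d\omega\,ds\le C|\phi|\,dV$ on the support of $\beta$. Averaging
\eqref{OSC} against $\beta(s)\,ds$ and taking the supremum over $r$ and $a$,
we obtain
\begin{equation}\label{REC}
A_{k+1}\le C\|\phi\|_{L^1}+C_k\lambda^{-1/n}A_k .
\end{equation}
Apply this for $k=0,\dots,n^2-1$. The number of steps does not depend on
$\lambda$, so
$$|W(\rho,1)|\le A_{n^2}\le C\|\phi\|_{L^1}+C\lambda^{-n}.$$
Since $n>m$, comparison with \eqref{LOWER} shows that
$\|\phi\|_{L^1}\ge c\lambda^{-m}$ for large $\lambda$. This proves Proposition
\ref{SUP}, and with it Theorem \ref{LB}. \qed

\section{Examples}

Proposition \ref{NODAL} and Lemma \ref{GRAD} bound the nodal measure below by
$c\lambda\|\phi\|_{L^1}/\|\phi\|_{L^\infty}$. Two standard families, also
considered in \cite{SZ}, show the range of this quantity.

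\medskip
\noindent{\bf (i) Flat tori.} For $\phi=\sin\langle k,x\rangle$ on
$\R^n/2\pi\Z^n$, with $0\ne k\in\Z^n$, the ratio of the two norms does not
depend on $k$. The resulting bound has the correct order $\lambda$.

\medskip
\noindent{\bf (ii) Highest weight spherical harmonics.} On $S^n$ take
$\phi=\mathrm{Re}\,(x_1+ix_2)^k$, for which $\lambda^2=k(k+n-1)$ and
$\|\phi\|_{L^\infty}=1$. At distance $t$ from the great circle
$x_1^2+x_2^2=1$ we have $|\phi|\le\cos^kt\le e^{-kt^2/2}$, so
$\|\phi\|_{L^1}\le C\lambda^{-\frac{n-1}2}$. The exponent in Proposition
\ref{SUP} is therefore optimal, and $\frac{3-n}2$ is the best general exponent
that this ratio of norms can give.

\end{document}
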